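\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{theorem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aff}{{\mathrm{aff}}}
\newcommand{\ant}{{\mathrm{ant}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
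\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Density of orbits of arbitrary monoids]{Density of orbits of arbitrary monoids acting on semiabelian varieties and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semiabelian variety over an algebraically closed field of characteristic $0$. We prove that an arbitrary monoid of dominant endomorphisms of the variety $G$ either preserves a non-constant rational fibration or has a Zariski dense orbit. This answers a question of Ghioca and Scanlon. The starting point of the orbit can be taken from a list of at most $\dim(G)+1$ points which does not depend on the monoid. We extend the dichotomy to monoids of affine maps of any homogeneous space. In prime characteristic we determine the exact additional obstruction for semiabelian varieties, and we give a counterexample on $\bG_a^4$.
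\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a conjecture of Medvedev and Scanlon \cite{MS} and of Amerik, Bogomolov and Rovinsky \cite{ABR}, which grew out of a conjecture of Zhang \cite{Zhang}.

\begin{conjecture}
\label{ZDO}
Let $\varphi$ be a dominant rational self-map of an irreducible variety $X$ over an algebraically closed field $K$ of characteristic $0$. If every $f\in K(X)$ with $f\circ\varphi=f$ is constant, then some point of $X(K)$ has a well-defined and Zariski dense orbit under $\varphi$.
\end{conjecture}

Throughout, $K$ is an algebraically closed field. For a monoid $S$ of dominant regular self-maps of $X$, we write $\OO_S(x):=\{\sigma(x):\sigma\in S\}$. We say that $S$ \emph{preserves a fibration} if there is a non-constant $f\in K(X)$ with $f\circ\sigma=f$ for all $\sigma\in S$.

For uncountable $K$, Conjecture~\ref{ZDO} is due to Amerik and Campana \cite{AC}, and its analogue for monoids is due to Bell, Ghioca and Reichstein \cite{BGR}. For any $K$ of characteristic $0$, Ghioca and Scanlon \cite[Theorem~1.3]{GS} proved the analogue for \emph{finitely generated commutative} monoids acting on an abelian variety. They asked whether any restriction on the monoid is needed \cite[Section~1, question~(i)]{GS}.

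The later results on algebraic groups known to us concern a single map. Ghioca and Satriano \cite{GSat} treated semiabelian varieties, and pointed out that their method does not reach finitely generated commutative monoids. Ghioca and Hu \cite{GH} treated group endomorphisms of commutative linear groups. Adelic refinements were obtained by Xie \cite{Xie} for abelian varieties and by Jia, Shibata, Xie and Zhang \cite{JSXZ} for semiabelian varieties.

We show that no restriction on the monoid is needed, and that one finite set of starting points serves all monoids. For a semiabelian variety $G$, let $\ell(G)\le\dim(G)$ be the largest length $\ell$ of a chain $0=H_0\subsetneq\dots\subsetneq H_\ell=G$ of connected algebraic subgroups. Points $z_0,\dots,z_m\in G(K)$ are \emph{in general position} if $(z_1-z_0,\dots,z_m-z_0)$ generates a Zariski dense subgroup of $G^m$. Such points exist unless $K$ is algebraic over a finite field (Lemma~\ref{cyclic}).

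\begin{theorem}
\label{main}
Let $G$ be a nonzero semiabelian variety over an algebraically closed field $K$ of characteristic $0$, let $\ell:=\ell(G)$, and let $z_0,\dots,z_\ell\in G(K)$ be in general position. For every monoid $S$ of dominant regular self-maps of $G$, the following are equivalent:
\begin{enumerate}
\item $\OO_S(x)$ is Zariski dense for some $x\in G(K)$;
\item $S$ preserves no fibration;
\item $\OO_S(z_i)$ is Zariski dense for some $i\in\{0,\dots,\ell\}$.
\end{enumerate}
If $G$ is an abelian variety, then no set of $\ell$ points can replace $\{z_0,\dots,z_\ell\}$.
\end{theorem}

If $S$ is finitely generated and satisfies (2), then a submonoid generated by $\ell(G)$ elements already has a dense orbit, and this bound is sharp (Corollary~\ref{generators}). This addresses question~(ii) of \cite{GS}, which asks whether one element suffices.

In prime characteristic the Frobenius gives a second obstruction. For a morphism $\pi$ defined on $G$ we write $\pi S:=\{\pi\circ\sigma:\sigma\in S\}$.

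\begin{definition}
\label{quotients}
Let $\pi:G\lra G_0$ be a surjective morphism of varieties onto a nonzero semiabelian variety. We call $\pi$ a \emph{periodic quotient} for $S$ if $\pi S$ is finite. We call $\pi$ a \emph{Frobenius quotient} for $S$ if $G_0$ is defined over a finite field $\F_q\subset K$, with Frobenius endomorphism $F$, and there is a finite set $\Pi$ of morphisms $G\lra G_0$ such that
$$\pi S\subseteq\{F^n\circ\rho: n\ge0,\ \rho\in\Pi\}.$$
\end{definition}

\begin{theorem}
\label{char p}
Let $K$ be algebraically closed of characteristic $p>0$, with $K\ne\Fpbar$. Let $S$ be any monoid of dominant regular self-maps of a semiabelian variety $G$ over $K$. Then the following are equivalent:
\begin{enumerate}
\item $\OO_S(x)$ is Zariski dense for some $x\in G(K)$;
\item $S$ preserves no fibration, and every Frobenius quotient $G\lra G_0$ for $S$ satisfies $\dim(G_0)\le\trdeg_{\F_p}K$.
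\end{enumerate}
\end{theorem}

For a single map, an alternative of this form was conjectured by Ghioca and Saleh \cite{GSal}, who proved it for split semiabelian varieties defined over $\Fpbar$. Xie \cite{Xie-p} proved it for a single map of any variety of dimension at most $\trdeg_{\F_p}K$. In Theorem~\ref{char p}, $G$ need be neither split nor isotrivial.

In characteristic $0$ we can also dispense with the commutativity of $G$, the dominance of the maps, and the monoid structure. Let connected algebraic groups $G$ and $G'$ act on varieties $X$ and $Y$. A morphism $\varphi:X\lra Y$ is \emph{affine} if there is a homomorphism of algebraic groups $\tau:G\lra G'$ with $\varphi(gx)=\tau(g)\varphi(x)$ for all $g$ and $x$. Every morphism between semiabelian varieties is affine in this sense.

\begin{theorem}
\label{homogeneous}
Let $K$ be algebraically closed of characteristic $0$, and suppose that $G$ acts transitively on $X$.
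\begin{enumerate}
\item[(a)] Let $\Sigma$ be any set of affine maps $X\lra Y$, and let $W\subseteq X\times Y$ be the Zariski closure of the union of their graphs. Then, for a Zariski dense set of $x\in X(K)$, the set $\{\varphi(x):\varphi\in\Sigma\}$ is Zariski dense in the fiber $W_x$.
\item[(b)] A monoid of dominant affine self-maps of $X$ has a Zariski dense orbit in $X(K)$ if and only if it preserves no fibration.
\end{enumerate}
\end{theorem}

One might hope for a common generalization of Theorems~\ref{char p} and~\ref{homogeneous} to all algebraic groups in all characteristics. This fails even over fields of infinite transcendence degree, where the Frobenius obstruction is absent.

\begin{theorem}
\label{counterexample}
Let $K$ be any countable algebraically closed field of characteristic $p>0$. There is a commutative group of automorphisms of the algebraic group $\bG_a^4$ which preserves no fibration and has no Zariski dense orbit in $\bG_a^4(K)$.
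\end{theorem}

All our arguments use the group structure, and they do not prove Conjecture~\ref{ZDO} for general varieties.

We now outline the proofs. The argument of \cite{GS} splits the abelian variety into a unipotent part and a complement, and no such splitting is available to us. We pass instead to a smallest quotient of $G$ in which a given orbit is not dense. A component of the orbit closure has only finitely many product decompositions, so by minimality it has none. A theorem of Pink and Roessler \cite{PR} then shows that either the orbit is finite in this quotient, or the quotient is a Frobenius quotient. If the first alternative occurs for $\ell(G)+1$ points in general position, then $S$ preserves a fibration. The second alternative is avoided by translating these points suitably. For Theorem~\ref{homogeneous} we write each affine map in terms of a bounded parameter and a homomorphism of commutative groups. We then use the Mordell--Lang theorem in an ultrapower of $K$ to make the value of the homomorphism independent of the parameter.

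Sections~\ref{monoids} and~\ref{semiabelian} collect facts on monoids and on semiabelian varieties. Section~\ref{reductions} contains two reductions, and Section~\ref{auxiliary} contains the auxiliary results. Theorems~\ref{main} and~\ref{char p} are proved in Section~\ref{semiabelian case}, Theorem~\ref{homogeneous} in Section~\ref{homogeneous case}, and Theorem~\ref{counterexample} in Section~\ref{unipotent case}. Varieties and algebraic subgroups are reduced, topological terms refer to the Zariski topology, and points are $K$-points unless stated otherwise.

\section{Generalities on monoids}
\label{monoids}

\begin{fact}
\label{graphs}
Let $S$ be a monoid of dominant regular self-maps of an irreducible quasi-projective variety $X$.
\begin{enumerate}
\item[(a)] If $S$ preserves a fibration, then no orbit is dense.
\item[(b)] If $S$ preserves no fibration, then the union of the graphs of the elements of $S$ is dense in $X\times X$.
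\end{enumerate}
\end{fact}

\begin{proof}
Let $f$ be invariant and non-constant, with domain of definition $U$. If $\sigma(x)\in U$, then $f=f\circ\sigma$ is defined at $x$ and $f(\sigma(x))=f(x)$. So $\OO_S(x)\cap U$ lies in one fiber of $f$, which gives (a). Part (b) is \cite[Theorem~1.2(c),(e)]{BGR}, applied to the generic point of $X$.
\end{proof}

Let $E$ be a finite-dimensional $\Q$-algebra and let $\Lambda\subseteq E^\times$ be a submonoid. The closure $M$ of $\Lambda$ in the algebraic group of units of $E$ is a closed submonoid, hence an algebraic subgroup. We call $\Lambda$ \emph{connected} if $M$ is connected, or equivalently, if $\Lambda$ is an irreducible subset of the vector space $E$. A superscript $0$ on an algebraic group denotes its identity component.

\begin{fact}
\label{linear}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The monoid $\Lambda\cap M^0$ is connected. There are $a_1,\dots,a_r\in\Lambda$ such that each $\lambda\in\Lambda$ satisfies $\lambda a_j\in M^0$ for some $j$.
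\item[(b)] If $\Lambda$ is connected and is covered by finitely many sets $a_j^{-1}\Lambda'$, where $a_j\in\Lambda$ and $\Lambda'\subseteq\Lambda$ is a submonoid, then $\Lambda'$ is dense in $M$.
\item[(c)] Every torsion subgroup of $E^\times$ is finite.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), $M^0$ is open in $M$, and the image of $\Lambda$ in the finite group $M/M^0$ is a subgroup. In (b), the closure of $\Lambda'$ is a subgroup of finite index in $M$. For (c), a torsion subgroup of $\GL_n(\Q)$ has bounded exponent, so it is finite by Burnside's theorem.
\end{proof}

\section{Semiabelian varieties}
\label{semiabelian}

We use the following standard facts (see, for example, \cite[Section~2]{GSat} and \cite{PR}). A morphism $\varphi:G\lra G'$ between semiabelian varieties is a homomorphism $\vec\varphi$ followed by a translation. The group $\Hom(G,G')$ is free of finite rank. Put $E_G:=\End(G)\otimes\Q$. The isogenies of $G$ are units of $E_G$, and the degree extends to a homomorphism $E_G^\times\lra\Q_{>0}$. An isogeny $G\lra G'$ identifies $E_G$ with $E_{G'}$. If $G$ and $G'$ are defined over an algebraically closed subfield of $K$, then so are their algebraic subgroups and all homomorphisms between them.

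In particular, let $G_0$ be defined over $\F_q$. After replacing $q$ by a power, its Frobenius $F$ is central in $E_{G_0}$. We have $\deg(F)=q^{\dim(G_0)}$, and $F^a-F^b$ is an isogeny for distinct $a,b\ge0$. The map $F$ is bijective on points, and a closed subvariety $Y$ satisfies $F(Y)=Y$ if and only if it is defined over $\F_q$. We call $y\in G_0(K)$ \emph{generic} if it lies on no proper subvariety defined over $\Fpbar$. Generic points exist if and only if $\dim(G_0)\le\trdeg_{\F_p}K$.

For a monoid $S$ of dominant self-maps of $G$, put $\vec S:=\{\vec\sigma:\sigma\in S\}\subseteq E_G^\times$. We call $S$ \emph{connected} if $\vec S$ is. For connected algebraic subgroups $H'$ and $H$, the elements of $E_G$ having a nonzero integer multiple which maps $H'$ into $H$ form a linear subspace $E(H',H)$. We call $H$ \emph{$S$-stable} if $\vec S\subseteq E(H,H)$. In that case $S$ acts on $G/H$, and the induced monoid is connected if $S$ is.

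For a closed subvariety $X\subseteq G$ put $\Stab(X):=\{g:g+X=X\}$. If $X$ is irreducible with finite stabilizer, then so is its image under any isogeny.

\begin{fact}[Pink--Roessler {\cite[Theorem~3.1]{PR}}]
\label{PR fact}
Let $X\subseteq G$ be an irreducible closed subvariety with finite stabilizer $B$, and let $\tau$ be an isogeny of $G$ such that $\tau(X)$ is a translate of $X$. Then there are finitely many semiabelian varieties $G_i$, isogenies $\tau_i$ of $G_i$, irreducible closed subvarieties $X_i\subseteq G_i$, and a homomorphism $h:\prod G_i\lra G/B$ with finite kernel, such that:
\begin{enumerate}
\item[(a)] $h$ intertwines $\prod\tau_i$ with the isogeny induced by $\tau$;
\item[(b)] $X/B$ is a translate of $h(\prod X_i)$;
\item[(c)] each $\tau_i$ has a positive power which is either the identity or, in prime characteristic, the Frobenius of a model of $G_i$ over a finite field.
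\end{enumerate}
\end{fact}

The next result is needed only in Section~\ref{homogeneous case}.

\begin{fact}[Faltings \cite{Faltings}, Vojta \cite{Vojta}]
\label{ML}
In characteristic $0$, an irreducible closed subvariety of $G$ which meets a finitely generated subgroup of $G(K)$ in a dense subset is a coset of a connected algebraic subgroup.
\end{fact}

In characteristic $0$ the following lemma is contained in \cite{GSat}. We give a proof valid in all characteristics; the idea of using Galois conjugates comes from \cite[Lemma~5.1]{GS}.

\begin{lemma}
\label{cyclic}
If $K$ is not algebraic over a finite field, then every semiabelian variety $G$ over $K$ has a dense cyclic subgroup. Hence, for each $m$, there are $m+1$ points of $G(K)$ in general position.
\end{lemma}

\begin{proof}
Let $H(x)$ be the identity component of the closure of $\Z x$. Choose $x$ with $\dim H(x)$ maximal, and suppose that $H(x)\ne G$. There is a surjective homomorphism $\psi:G\lra Q$ killing $H(x)$, where $Q$ is $\bG_m$ or a nonzero abelian variety. Let $K_0\subset K$ be an infinite finitely generated field over which $G$, $x$, $Q$ and $\psi$ are defined, the toric part of $G$ is split, and all endomorphisms of the abelian quotient $A$ of $G$ are defined. A connected subgroup of $G$ is determined by its maximal torus and its image in $A$, and each abelian subvariety of $A$ is the image of an endomorphism. So all connected subgroups of $G$ are stable under $\Gamma:=\Aut(\overline{K_0}/K_0)$.

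There are $y\in G(\overline{K_0})$ and $\gamma\in\Gamma$ such that $z:=\gamma y-y$ has non-torsion image in $Q$. Indeed, otherwise each point of $Q(\overline{K_0})$ has a nonzero multiple fixed by $\Gamma$, and hence one in $Q(K_0)$. If $Q$ is an abelian variety, this is impossible because $Q(K_0)$ is finitely generated \cite[Chapter~6]{Lang} while $Q(\overline{K_0})$ has infinite rank \cite[Theorem~10.1]{FJ}. If $Q=\bG_m$, take $\theta$ separable and quadratic over $K_0$, with conjugate $\theta'$. The ratios $(\theta'+a)/(\theta+a)$ for $a\in K_0$ are distinct, and $K_0(\theta)$ contains only finitely many roots of unity, so it is again impossible.

Let $L/K_0$ be a finite normal extension with $y\in G(L)$, and let $\Delta:=\Aut(L/K_0)$. Then $\sum_{\delta\in\Delta}\delta z=0$. The group $H(x+z)$ contains $N(x+z)$ for some $N\ge1$. It therefore contains $\sum_\delta\delta(N(x+z))=N|\Delta|x$, and so also $N|\Delta|z$. Thus $H(x+z)\supsetneq H(x)$, a contradiction. The last assertion follows by applying the first to $G^m$.
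\end{proof}

\section{Reductions}
\label{reductions}

In Sections~\ref{reductions}--\ref{semiabelian case}, $S$ is a monoid of dominant regular self-maps of a semiabelian variety $G$. Its elements are finite and surjective. In Definition~\ref{quotients} we may replace $q$ by any power, after enlarging $\Pi$. We may also take $\Pi\subseteq\pi S$, by keeping the first element of $\pi S$ in each sequence $(F^n\rho)_{n\ge0}$ which meets $\pi S$.

\begin{lemma}
\label{obstructions}
If $S$ has a periodic quotient, then it preserves a fibration. If $S$ has a Frobenius quotient $G\lra G_0$ with $\dim(G_0)>\trdeg_{\F_p}K$, then no orbit in $G(K)$ is dense.
\end{lemma}

\begin{proof}
Suppose that $\pi S=\{\pi_1,\dots,\pi_r\}$. Right composition with $\sigma\in S$ is injective, so it permutes the $\pi_j$. As in \cite[Lemma~4.1]{GS}, for a non-constant $f\in K(G_0)$ the elementary symmetric functions of the $f\circ\pi_j$ are invariant, and they are not all constant.

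In the second case, for any $x\in G(K)$ the finitely many points $\rho(x)$ with $\rho\in\Pi$ lie on a proper closed subset of $G_0$ defined over $\F_q$. This subset contains $\pi(\OO_S(x))$.
\end{proof}

\begin{lemma}
\label{connected}
There is a connected submonoid $S^0\subseteq S$ such that each periodic (resp.\ Frobenius) quotient for $S^0$ is also one for $S$.
\end{lemma}

\begin{proof}
By Fact~\ref{linear}(a) there are a connected submonoid $S^0$ and $a_1,\dots,a_r\in S$ such that each $\sigma\in S$ satisfies $\sigma a_j\in S^0$ for some $j$. Let $\pi$ be a Frobenius quotient for $S^0$. For each $\sigma\in S$ choose $j$, $n$ and $\rho\in\Pi$ with $\pi\sigma a_j=F^n\rho$, and divide $S$ into finitely many classes according to $(j,\rho)$. In a given class let $\sigma_1$ have the least exponent $n_1$. Then $\pi\sigma a_j=F^{n-n_1}\pi\sigma_1a_j$ for each $\sigma$ in the class. Since $a_j$ is surjective, $\pi\sigma=F^{n-n_1}\pi\sigma_1$. So $\pi$ is a Frobenius quotient for $S$. For periodic quotients the same argument applies with $F$ omitted.
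\end{proof}

\section{Auxiliary results}
\label{auxiliary}

The first lemma is the source of the number $\ell(G)+1$.

\begin{lemma}
\label{pigeonhole}
Let $\ell:=\ell(G)$ and let $z_0,\dots,z_\ell$ be in general position. Suppose that for each $i$ there is a connected subgroup $H_i\ne G$ such that $\OO_S(z_i)$ has finite image under $\pi_i:G\lra G/H_i$. Then some $\pi_i$ is a periodic quotient.
\end{lemma}

\begin{proof}
One of the $\ell+1$ inclusions in the chain
$$G\supseteq H_0\supseteq(H_0\cap H_1)^0\supseteq\dots\supseteq(H_0\cap\dots\cap H_\ell)^0$$
is an equality. Hence there is an index $i$ for which $\pi_i\bigl(\bigcap_{j\ne i}H_j\bigr)$ is finite.

Call $\sigma,\sigma'\in S$ equivalent if $\pi_j\sigma(z_j)=\pi_j\sigma'(z_j)$ for all $j$. There are finitely many classes, so it suffices to prove that $\pi_i\sigma=\pi_i\sigma'$ for equivalent $\sigma,\sigma'$. Write $\sigma(x)-\sigma'(x)=\delta(x)+\beta$ with $\delta\in\End(G)$, and let $P$ be the image of $(\pi_0,\dots,\pi_\ell):G\lra\prod_jG/H_j$. Consider the algebraic subgroup
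$$\{(y_0,\dots,y_\ell)\in G^{\ell+1}:(\pi_0\delta(y_0),\dots,\pi_\ell\delta(y_\ell))\in P\}.$$
It contains the diagonal. It also contains $(z_0,\dots,z_\ell)$, because $\pi_j\delta(z_j)=\pi_j(-\beta)$ for all $j$. By general position it equals $G^{\ell+1}$. Taking $y_j=0$ for $j\ne i$, we find that $\pi_i\delta(G)\subseteq\pi_i\bigl(\bigcap_{j\ne i}H_j\bigr)$. So $\pi_i\delta=0$, and then $\pi_i(\beta)=0$ as well.
\end{proof}

Let $X\subseteq G$ be an irreducible closed subvariety, and write $NX$ for its image under multiplication by $N$. We say that an idempotent $\varepsilon\in E_G$ \emph{splits} $X$ if, for some $N\ge1$ with $N\varepsilon\in\End(G)$,
$$(N\varepsilon)(x)+(N-N\varepsilon)(y)\in NX\qquad\text{for all }x,y\in X.$$
The same then holds for all multiples of $N$. The condition is unchanged if we translate $X$ or replace $\varepsilon$ by $1-\varepsilon$. If $u:G\lra G'$ is an isogeny, then $\varepsilon$ splits $X$ if and only if $u\varepsilon u^{-1}$ splits $u(X)$. To see this, apply $u$ for one direction, and for the other apply an isogeny $v$ such that $vu$ is multiplication by an integer.

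\begin{lemma}
\label{idempotents}
If $\Stab(X)$ is finite and $X-X$ generates $G$, then only finitely many idempotents split $X$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ and $\eta$ split $X$, with a common $N$. Put $e:=N\varepsilon$, $e':=N-e$, $g:=N\eta$ and $g':=N-g$, so that $e^2=Ne$ and $ee'=0$. For $x,y,y'\in X$, the points $u:=ex+e'y$ and $v:=ex+e'y'$ lie in $NX$. Hence
$$w:=gu+g'v=Nv+ge'(y-y')$$
lies in $N^2X$, and therefore
$$ew+e'(N^2x)=N^3x+ege'(y-y')$$
lies in $N^3X$. So $ege'(X-X)$ is contained in the finite group $\Stab(N^3X)$. As $X-X$ is irreducible, contains $0$ and generates $G$, we get $\varepsilon\eta(1-\varepsilon)=0$. Replacing $\varepsilon$ by $1-\varepsilon$ gives $(1-\varepsilon)\eta\varepsilon=0$. Thus $\varepsilon\eta=\varepsilon\eta\varepsilon=\eta\varepsilon$. The idempotents which split $X$ therefore lie in a commutative finite-dimensional algebra, and such an algebra has finitely many idempotents.
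\end{proof}

In the remaining two lemmas $K$ has characteristic $p>0$.

\begin{lemma}
\label{weights}
Suppose that $S$ is connected and has no periodic quotient. Then there are Frobenius quotients $\pi_j:G\lra G_j$ for $1\le j\le r$ (possibly $r=0$) such that:
\begin{enumerate}
\item[(a)] $(\pi_1,\dots,\pi_r):G\lra\prod G_j$ is surjective;
\item[(b)] if $\pi_j(x)$ is generic for all $j$, then $\pi(x)$ is generic for every Frobenius quotient $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first attach a weight to each Frobenius quotient $\pi:G\lra G_0$. Take $\Pi=\{\pi\sigma_1,\dots,\pi\sigma_m\}$, and put $H:=(\ker\vec\pi)^0$ and $H_k:=(\ker\vec\pi\vec\sigma_k)^0$. If $\pi\sigma=F^n\pi\sigma_k$, then $\vec\sigma(H_k)\subseteq H$. So the irreducible set $\vec S$ is covered by the subspaces $E(H_k,H)$, and it lies in one of them. Since $1\in\vec S$ and $\dim(H_k)=\dim(H)$, we have $H_k=H$ for this $k$. Thus $H$ is $S$-stable.

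Through the isogeny $G/H\lra G_0$, each $\sigma\in S$ now induces $\sigma_\pi\in E_{G_0}^\times$ with $\vec\pi\vec\sigma=\sigma_\pi\vec\pi$ and $\deg(\sigma_\pi)\ge1$. The \emph{weight} of $\pi$ is the homomorphism
$$w_\pi:S\lra(\mathbb R,+),\qquad w_\pi(\sigma):=\frac{\log\deg(\sigma_\pi)}{\dim(G_0)}.$$
Then
\begin{equation}
\label{exponent}
\pi\sigma=F^n\pi\sigma_k\quad\text{implies}\quad n\log q=w_\pi(\sigma)-w_\pi(\sigma_k).
\end{equation}
Two iterates of a given $\sigma$ share the same index $k$. So $\sigma_\pi^a=F^b$ for some $a\ge1$, where $b=aw_\pi(\sigma)/\log q\ge0$.

\begin{claim}
\label{distinct weights}
Frobenius quotients $\pi_j:G\lra G_j$ $(1\le j\le r)$ with pairwise distinct weights satisfy (a).
\end{claim}

\begin{proof}[Proof of Claim~\ref{distinct weights}.]
For each pair of weights pick an element of $S$ on which they differ. Take a product $\sigma$ of powers of these elements, with exponents avoiding finitely many hyperplanes, so that the numbers $w_{\pi_j}(\sigma)$ are distinct. Let $P$ be the image of $(\vec\pi_1,\dots,\vec\pi_r)$, and choose a common $q$ such that $P$ is defined over $\F_q$. For a suitable $a\ge1$ we have $\sigma_{\pi_j}^a=F^{b_j}$, with distinct $b_j\ge0$. Then $P$ is stable under $F$ and under $\Phi:=F^{b_1}\times\dots\times F^{b_r}$. The endomorphism $\prod_{j\ne i}(\Phi-F^{b_j})$ is an isogeny on the factor $G_i$ and kills the other factors. Since $P$ projects onto $G_i$, it contains the factor $G_i$. This holds for all $i$.
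\end{proof}

In particular, at most $\dim(G)$ weights occur. For each of them choose a Frobenius quotient $\pi_j:G\lra G_j$ of that weight with $\dim(G_j)$ maximal. It remains to prove (b).

Let $\pi:G\lra G_0$ have the same weight as $\pi_j$. Take a common $q$, and put $\rho:=(\pi_j,\pi)$. By \eqref{exponent}, the exponents of $F$ attached to $\pi_j\sigma$ and to $\pi\sigma$ differ by a bounded amount. So $\rho S$ lies in finitely many sequences $(F^n\rho')_{n\ge0}$. As $\rho S$ is infinite, $\rho\sigma'=F^n\rho\sigma$ for some $\sigma,\sigma'\in S$ and $n\ge1$. The coset $\rho(G)$ is therefore stable under $F^n$. After enlarging $q$, it is defined over $\F_q$ and has an $\F_q$-point $c$.

Now $\rho-c$ is a Frobenius quotient onto $G':=\rho(G)-c$. It has the same weight as $\pi_j$, since a relation $\vec\pi_j\vec\sigma^a=F^b\vec\pi_j$ holds for $\vec\rho$ as well once $a$ is sufficiently divisible. By maximality, the surjection $G'\lra G_j$ is finite. So if $\pi_j(x)$ is generic, then $\rho(x)-c$ is generic in $G'$. Since $G'$ surjects onto $G_0$, the point $\pi(x)$ is generic too.
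\end{proof}

\begin{lemma}
\label{translate}
Let $G_0$ be a semiabelian variety over $\F_q$ with $\dim(G_0)\le\trdeg_{\F_p}K$, and let $c_0,\dots,c_\ell\in G_0(K)$. Then there is $y\in G_0(K)$ such that all the points $y+c_i$ are generic.
\end{lemma}

\begin{proof}
Let $y_0\in G_0(K)$ be generic. Choose a purely transcendental extension of $\Fpbar(y_0)$ inside $K$ over which the $c_i$ are algebraic, and let $L$ be its separable closure. Take $m\ge1$ with $F^{m-1}(c_i)\in G_0(L)$ for all $i$. Let $\omega_1,\dots,\omega_n$ be a basis of the invariant differentials of $G_0$ over $\F_q$. Since $L/\Fpbar(y_0)$ is separable, the forms $y_0^*\omega_k\in\Omega_{L/\Fpbar}$ are linearly independent over $L$. Since $F^*\omega_k=0$, the point $y_i':=y_0+F^m(c_i)$ satisfies $(y_i')^*\omega_k=y_0^*\omega_k$. These $n$ independent forms come from the field $\Fpbar(y_i')$, which must therefore have transcendence degree $n=\dim(G_0)$. So $y_i'$ is generic, and we may take $y$ with $F^m(y)=y_0$.
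\end{proof}

\section{The semiabelian case}
\label{semiabelian case}

The main step is the following description of the orbits which are not dense.

\begin{prop}
\label{key}
Suppose that $S$ is connected and that $\OO_S(x)$ is not dense in $G$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\OO_S(x)$ has finite image in $G/H$ for some $S$-stable connected subgroup $H\ne G$;
\item[(ii)] $K$ has prime characteristic, and $\pi(x)$ is not generic for some Frobenius quotient $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
If the conclusion holds for $y=\sigma(x)$ with $\sigma\in S$, then it holds for $x$. In case (ii), replace $\pi$ by $\pi\sigma$. In case (i), work in $G/H$. There $\sigma^a(x)=\sigma^{a+b}(x)$ for some $a,b\ge1$, so $x-\sigma^b(x)$ is killed by some $N\ge1$. Hence $\OO_S(x)$ lies in the finite set $\OO_S(y)+(G/H)[N]$.

By induction on $\dim(G)$, we may thus assume that the orbit of each $y\in\OO_S(x)$ has dense image in $G/H$, for every nonzero $S$-stable connected subgroup $H$. We may also replace $x$ by a point of its orbit whose orbit closure $Z$ is minimal. Then every point of $\OO_S(x)$ has orbit dense in $Z$.

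The union of the components of $Z$ of top dimension is mapped into itself by $S$ and meets $\OO_S(x)$, so it equals $Z$. Hence $S$ acts on the set of components $X_1,\dots,X_m$ of $Z$. Each component meets $\OO_S(x)$, so any component is mapped onto any other by some element of $S$. Put $X:=X_1$. We obtain:
\begin{equation}
\label{dominates}
\text{$X$ dominates $G/H$ for each nonzero $S$-stable connected $H$.}
\end{equation}

Choose $a_i\in S$ with $a_i(X_i)=X$, and let $T:=\{\sigma\in S:\sigma(X)=X\}$. For each $\sigma\in S$ some $a_i\sigma$ lies in $T$. By Fact~\ref{linear}(b), $\vec T$ is dense in the closure $M$ of $\vec S$. In particular, each $T$-stable connected subgroup is $S$-stable.

Apply this to $\Stab(X)^0$. As $X\ne G$, \eqref{dominates} shows that $\Stab(X)$ is finite. Apply it next to the group generated by $X-X$. By \eqref{dominates}, this group is $0$ or $G$. In the first case $Z$ is finite and (i) holds. So we assume that $X-X$ generates $G$.

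\begin{claim}
\label{indecomposable}
No idempotent other than $0$ and $1$ splits $X$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{indecomposable}.]
Suppose that $\varepsilon\ne0,1$ splits $X$. Then so does $\tau\varepsilon\tau^{-1}$ for each $\tau\in\vec T$. By Lemma~\ref{idempotents}, the map $\tau\mapsto\tau\varepsilon\tau^{-1}$ takes finitely many values on $\vec T$, so it is constant on the connected group $M$. Put $e:=N\varepsilon$ and $e':=N-e$, with $N$ as in the definition of splitting. Then $e'(G)$ is nonzero, $S$-stable and killed by $e$. By \eqref{dominates}, $e(X)$ is dense in $e(G)$. Since $NX$ is closed and contains $e(X)+e'(X)$, it contains $e(G)+e'(X)$. For $y\in X$ and $g\in G$ we get $Ny+e(g)=e(y+g)+e'(y)\in NX$. So $e(G)$ lies in the finite group $\Stab(NX)$, a contradiction.
\end{proof}

Apply Fact~\ref{PR fact} to any $\tau\in\vec T$. The map $h$ is an isogeny, because $X-X$ generates $G$. The projections of $\prod G_i$ to its factors give idempotents which split $X$, so only one factor is nonzero. Hence either $\tau$ has finite order, or a power of $\tau$ corresponds under an isogeny to the Frobenius of a semiabelian variety over a finite field.

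Suppose that all $\tau\in\vec T$ have finite order. Then $\vec T$ is finite by Fact~\ref{linear}(c), so $M$ is trivial and $S$ consists of translations. As $\Stab(X)$ is finite, so is $T$, and hence so is $S$. This contradicts $\dim(X)>0$.

So $K$ has characteristic $p>0$, and there is an isogeny $u:G\lra G_0$, with $G_0$ defined over some $\F_q$, under which the Frobenius $F$ corresponds to $\vec\sigma_1$ for some $\sigma_1\in T$. We identify $E_G$ with $E_{G_0}$. Replacing $q$ and $\sigma_1$ by powers, we assume that $F$ is central. An isogeny between semiabelian varieties over finite fields intertwines suitable powers of their Frobenius maps. Hence every element of $\vec T$ has a positive power in $F^\Z$.

It follows that $\Gamma:=\vec T\cdot F^\Z$ is a group and that $\Gamma/F^\Z$ is torsion. The degree maps $\Gamma$ into $p^\Z$, and its kernel is torsion, hence finite. So $F^\Z$ has finite index in $\Gamma$. Consequently $\vec S\subseteq\bigcup_i\vec a_i^{\,-1}\Gamma$ lies in finitely many cosets of $F^\Z$.

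Since $F-1$ is an isogeny, $\sigma_1$ has a fixed point $c$. Put $\pi(g):=u(g-c)$ and $Y_i:=\pi(X_i)$. Then $\pi\sigma_1=F\pi$, so $F$ maps the set $\{Y_1,\dots,Y_m\}$ to itself. It permutes this set, being bijective on points. After replacing $q$ by a power, we may assume that $F(Y_i)=Y_i$ and that $F$ fixes each point of the finite group $\Stab(Y_i)$, for all $i$.

Divide $S$ into finitely many classes according to the coset $\vec\sigma F^\Z$ and the component $X_i=\sigma(X)$. In a given class let $\sigma_0$ have the least degree. For each $\sigma$ in that class, $\pi\sigma=F^n\pi\sigma_0+\beta$ with $n\ge0$ and $\beta\in G_0(K)$. Applying both sides to $X$ gives $Y_i=Y_i+\beta$. So $\beta\in\Stab(Y_i)$ and $\pi\sigma=F^n(\pi\sigma_0+\beta)$. Thus $\pi$ is a Frobenius quotient. Finally, $\pi(x)$ lies on some $Y_i$, which is a proper subvariety defined over $\F_q$. So (ii) holds.
\end{proof}

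\begin{proof}[Proof of Theorem~\ref{main}.]
Consider the further statement
\begin{enumerate}
\item[(4)] $S$ has no periodic quotient.
\end{enumerate}
By Fact~\ref{graphs}(a) and Lemma~\ref{obstructions}, we have (3)$\Rightarrow$(1)$\Rightarrow$(2)$\Rightarrow$(4). Assume (4). The connected monoid $S^0$ of Lemma~\ref{connected} has no periodic quotient. If no $\OO_{S^0}(z_i)$ were dense, then Proposition~\ref{key}(i) would hold for every $z_i$, contradicting Lemma~\ref{pigeonhole}. This proves (3).

Now let $G$ be an abelian variety and let $x_1,\dots,x_\ell$ be any points. There is an isogeny $(u_1,\dots,u_\ell):G\lra A_1\times\dots\times A_\ell$ onto a product of simple abelian varieties. Choose $c$ with $u_i(c)=u_i(x_i)$ for all $i$, and let $S$ be generated by $x\mapsto2x-c$. Then (4) holds, since the maps $2^n\vec\pi$ are distinct whenever $\vec\pi\ne0$. But $u_i$ is constant on $\OO_S(x_i)$, so none of the $x_i$ has a dense orbit.
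\end{proof}

\begin{proof}[Proof of Theorem~\ref{char p}.]
The implication (1)$\Rightarrow$(2) follows from Fact~\ref{graphs}(a) and Lemma~\ref{obstructions}. Assume (2). By Lemmas~\ref{obstructions} and~\ref{connected}, we may replace $S$ by a connected submonoid which has no periodic quotient and whose Frobenius quotients all have dimension at most $\trdeg_{\F_p}K$. Let $\pi_1,\dots,\pi_r$ be as in Lemma~\ref{weights}. By Lemma~\ref{cyclic}, choose $z_0,\dots,z_\ell$ in general position, where $\ell=\ell(G)$.

By Lemmas~\ref{translate} and~\ref{weights}(a), there is $y\in G(K)$ such that $\pi_j(y+z_i)=\pi_j(y)+\vec\pi_j(z_i)$ is generic for all $i$ and $j$. By Lemma~\ref{weights}(b), alternative (ii) of Proposition~\ref{key} fails for every $y+z_i$. These points are still in general position, so by Lemma~\ref{pigeonhole} alternative (i) fails for one of them. That point has a dense orbit.
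\end{proof}

\begin{cor}
\label{generators}
In the setting of Theorem~\ref{main}, suppose that $S$ is finitely generated and preserves no fibration. Then some submonoid generated by at most $\ell(G)$ elements has a dense orbit in $G(K)$.
\end{cor}

\begin{proof}
For a submonoid $S'$, consider the connected subgroups $H$ such that $\pi_HS'$ is finite, where $\pi_H:G\lra G/H$ is the projection. If $H$ and $H'$ have this property, then so do $(H\cap H')^0$ and $\vec\sigma^{-1}(H)^0$ for $\sigma\in S'$. Hence there is a smallest one, $H(S')$, and it is $S'$-stable. It increases with $S'$. By the proof of Theorem~\ref{main}, $S'$ has a dense orbit if and only if $H(S')=G$. So it suffices to show that if $H:=H(S')\ne G$, then adjoining some $\sigma\in S$ to $S'$ enlarges $H$.

If not, then $H$ is $S$-stable and each $\sigma\in S$ acts on $G/H$ with finite order. So $S$ acts on $G/H$ through a finitely generated torsion group. By Fact~\ref{linear}(c), the translations form a subgroup of finite index in this group. That subgroup is finitely generated, abelian and torsion, hence finite. Thus $\pi_H$ is a periodic quotient for $S$, contradicting Lemma~\ref{obstructions}.
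\end{proof}

The bound is attained even by commutative monoids. Let $P$ be a non-torsion point of an elliptic curve $C$, and let $S$ consist of the translations of $C^\ell$ by the points $(n_1P,\dots,n_\ell P)$ with $n_i\ge0$. Every orbit is dense, but any $\ell-1$ of these points are killed by a nonzero homomorphism $C^\ell\lra C$.

\section{The case of homogeneous spaces}
\label{homogeneous case}

In this section $K$ has characteristic $0$. Let $\Sigma$ be a nonempty set of morphisms $X\lra Y$, with $X$ irreducible, and let $W(\Sigma)\subseteq X\times Y$ be the closure of the union of their graphs. Each component of $W(\Sigma)$ contains a graph, so it dominates $X$. We call $x\in X(K)$ \emph{good} for $\Sigma$ if $\Sigma(x):=\{\varphi(x):\varphi\in\Sigma\}$ is dense in $W(\Sigma)_x$.

\begin{lemma}
\label{functorial}
Good points behave as follows.
\begin{enumerate}
\item[(a)] Let $\Phi:X\times Y\lra Y'$ be a morphism, and let $\Sigma'$ consist of the maps $x\mapsto\Phi(x,\varphi(x))$ for $\varphi\in\Sigma$. On a dense open subset of $X$, points good for $\Sigma$ are good for $\Sigma'$.
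\item[(b)] Let $\mu:X'\lra X$ be a dominant morphism, with $X'$ irreducible. For $x'$ in a dense open subset of $X'$, if $x'$ is good for $\Sigma\circ\mu$, then $\mu(x')$ is good for $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the induced map $W(\Sigma)\lra W(\Sigma')$ has dense constructible image, so it has dense image on the fibers over a dense open subset of $X$. In (b), shrink $X'$ so that $\mu$ is flat. Then $\mu\times\mathrm{id}_Y$ is open, so $W(\Sigma\circ\mu)$ is the preimage of $W(\Sigma)$.
\end{proof}

A connected commutative algebraic group $H$ is an extension of a semiabelian variety $H_s$ by a vector group. If the torsion of $H$ is dense, then the only algebraic subgroup of $H$ which surjects onto $H_s$ is $H$ itself. Indeed, the quotient by such a subgroup is a vector group with dense torsion. This remains true over any algebraically closed extension of $K$.

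\begin{prop}
\label{commutative}
Let $C$ and $D$ be connected commutative algebraic groups, where $C$ has dense torsion, and let $B$ be a variety. Let $\Sigma$ be a nonempty set of maps $\varphi:C\lra B\times D$ of the form $\varphi(x)=(b_\varphi,\tau_\varphi(x))$, with $b_\varphi\in B(K)$ and $\tau_\varphi\in\Hom(C,D)$. Then the points good for $\Sigma$ are dense in $C$.
\end{prop}

\begin{proof}
We first reduce to the case where $W:=W(\Sigma)$ is irreducible. Let $W_1,\dots,W_n$ be its components, and let $\Sigma_j$ consist of the maps whose graph lies in $W_j$. The generic fiber of $W_j=W(\Sigma_j)$ over $C$ is irreducible and has a dense set of rational points, so it is geometrically irreducible. The product of these fibers is the generic fiber of $W(\Sigma_1\times\dots\times\Sigma_n)$, which is therefore irreducible. Suppose that the proposition holds for this set of maps $C\lra B^n\times D^n$. By Lemma~\ref{functorial}(a), a dense set of points is then good for all the $\Sigma_j$, and hence for $\Sigma$.

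So let $W$ be irreducible. The subsets $J\subseteq\Sigma$ with $W(J)\ne W$ are closed under finite unions. Hence there is an ultrafilter $\cU$ on $\Sigma$ such that $W(J)=W$ for all $J\in\cU$. For $J\in\cU$ put
$$H_J:=\sum_{\varphi,\psi\in J}(\tau_\varphi-\tau_\psi)(C).$$
This is a connected algebraic subgroup of $D$ with dense torsion. Replacing $\Sigma$ by a member of $\cU$ for which this group is minimal, we may assume that $H_J$ equals a fixed group $H$ for all $J\in\cU$. Subtracting one fixed $\tau_\psi$ from all the $\tau_\varphi$ does not change the good points, so we may assume that $D=H$. We may also assume that the points $b_\varphi$ are dense in $B$. Then $B$ is irreducible, and $\{b_\varphi:\varphi\in J\}$ is dense in $B$ for each $J\in\cU$. We will find a dense set of $x$ for which $\Sigma(x)$ is dense in $B\times H$.

Let $K^*:=K^\Sigma/\cU$, an algebraically closed extension of $K$. A family $(y_\varphi)$ of points of a variety defines a $K^*$-point $y$, and $y$ lies on a closed $K$-subvariety $V$ if and only if $\{\varphi:y_\varphi\in V\}\in\cU$. We thus obtain a point $b\in B(K^*)$ and a group homomorphism $\tau:C(K)\lra H(K^*)$. A bar will denote composition with $H\lra H_s$.

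Below, $L$ and $L'$ denote algebraically closed subfields of $K^*$ containing $K$, of finite transcendence degree over $K$. The \emph{locus} of a $K^*$-point $y$ over $L$ is the smallest closed $L$-subvariety containing it. Its dimension is $\dim(y/L):=\trdeg_LL(y)$. The locus of $b$ over $K$ is $B$.

\begin{claim}
\label{semiabelian part}
For each $L$ there is $x\in C(K)$ with $\dim(\bar\tau(x)/L)=\dim(H_s)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{semiabelian part}.]
Let $m>\trdeg_KL$. By Lemma~\ref{cyclic}, there is $(x_1,\dots,x_m)\in C^m(K)$ whose image $\xi$ in $C_s^m$ generates a dense subgroup. Each $\bar\tau_\varphi$ factors through $C_s$, and we let it act coordinatewise on $C_s^m$. Let $V\subseteq H_s^m$ be the locus of $(\bar\tau(x_1),\dots,\bar\tau(x_m))$ over $K$. The set $J:=\{\varphi:\bar\tau_\varphi(\xi)\in V\}$ belongs to $\cU$, and the points $\bar\tau_\varphi(\xi)$ for $\varphi\in J$ are dense in $V$. They lie in the finitely generated group $\Hom(C_s,H_s)\cdot\xi$. By Fact~\ref{ML}, $V$ is a coset of an algebraic subgroup $P$.

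For $\varphi,\psi\in J$, the homomorphism $\bar\tau_\varphi-\bar\tau_\psi$ maps $\xi$ into $P$, so it maps all of $C_s^m$ into $P$. Since $H_J=H$, we get $P=H_s^m$. Therefore
$$\sum_{i=1}^m\dim(\bar\tau(x_i)/L)\ge m\dim(H_s)-\trdeg_KL>m(\dim(H_s)-1),$$
and one of the $x_i$ has the required property.
\end{proof}

To pass from $H_s$ to $H$ we use the stabilizer argument familiar from the theory of stable groups.

\begin{claim}
\label{full}
For each $L$ there is $x\in C(K)$ with $\dim(\tau(x)/L)=\dim(H)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{full}.]
The number $r(L):=\max_x\dim(\tau(x)/L)$ does not increase when $L$ grows. So we may enlarge $L$ and assume that $r(L')=r(L)=:r$ for all $L'\supseteq L$. Let $x_1$ be given by Claim~\ref{semiabelian part} for this $L$. Let $L'$ be the algebraic closure of $L(\tau(x_1))$, and choose $x_2$ with $\dim(\tau(x_2)/L')=r$. Let $V_i$ be the locus of $\tau(x_i)$ over $L$. Then $\dim(V_2)=r$, and the locus of $(\tau(x_1),\tau(x_2))$ over $L$ is $V_1\times V_2$.

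The locus of $\tau(x_1+x_2)$ over $L$ is thus the closure of $V_1+V_2$. It is irreducible of dimension at most $r$, so it equals $v+V_2$ for each $v\in V_1(L)$. Hence $V_1-V_1\subseteq\Stab(V_2)$. Since $V_1$ dominates $H_s$, the group $\Stab(V_2)$ surjects onto $H_s$, and so it is all of $H$. Therefore $r=\dim(H)$.
\end{proof}

Apply Claim~\ref{full} with $L$ the algebraic closure of $K(b)$. For the resulting $x$, the locus of $(b,\tau(x))$ over $K$ is $B\times H$. So $\Sigma(x)$ is dense in $B\times H$. If $t\in C(K)$ is torsion, then $\tau(t)$ is torsion and hence lies in $H(K)$. So $x+t$ has the same property as $x$, and the points $x+t$ are dense in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homogeneous}.]
We use the Rosenlicht decomposition $G=G_\aff\cdot G_\ant$ (see \cite{Rosenlicht,Brion}). Here $G_\aff$ is the largest connected linear subgroup, and $G_\ant$ is the largest subgroup having only constant regular functions; the latter is connected and central. Every homomorphism $G\lra G'$ maps $G_\aff$ into $G'_\aff$ and $G_\ant$ into $G'_\ant$.

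The group $G_\aff$ is generated by images of $\bG_a$ and $\bG_m$. By \cite[Proposition~2.2]{Borel}, there are homomorphisms $\iota_1,\dots,\iota_s$ from copies of these two groups to $G$ such that, for a fixed $o\in X(K)$, the map
$$\mu(t_1,\dots,t_s,z):=\iota_1(t_1)\cdots\iota_s(t_s)\,z\cdot o\qquad(z\in G_\ant)$$
is onto $X$. Its source is $\bA^{s-m}\times C$, where $C:=\bG_m^m\times G_\ant$ for some $m$. The group $C$ has dense torsion. Indeed, torsion points of $C_s$ lift to torsion points of $C$, so the quotient of $C$ by the closure of its torsion is a vector group; and $C$ has no nonzero homomorphism to a vector group.

Fix a maximal torus $T'$ of $G'_\aff$, and let $\mathcal N$ be the cone of nilpotent elements in the Lie algebra of $G'_\aff$. The exponential is a morphism $\mathcal N\lra G'_\aff$. Let $\varphi\in\Sigma$, with associated homomorphism $\tau$. For an additive index $i$ we have $\tau\iota_i(t)=\exp(t\nu_i)$ with $\nu_i\in\mathcal N$. For a multiplicative index $i$ we have $\tau\iota_i(t)=g_i\lambda_i(t)g_i^{-1}$ with $g_i\in G'$ and $\lambda_i\in\Hom(\bG_m,T')$. Put
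$$b_\varphi:=((\nu_i),(g_i),\varphi(o))\in B:=\mathcal N^{s-m}\times(G')^m\times Y,$$
and let $\tau_\varphi:C\lra D:=(T')^m\times G'_\ant$ be the product of the $\lambda_i$ and of $\tau|_{G_\ant}$. We have
$$\varphi\mu(t_1,\dots,t_s,z)=\tau\iota_1(t_1)\cdots\tau\iota_s(t_s)\,\tau(z)\cdot\varphi(o).$$
So there is a morphism $\Phi:\bA^{s-m}\times B\times D\lra Y$, independent of $\varphi$, such that $\varphi\mu(u,x)=\Phi(u,b_\varphi,\tau_\varphi(x))$ for all $u\in\bA^{s-m}$ and $x\in C$.

By Proposition~\ref{commutative}, a dense subset of $\bA^{s-m}\times C$ is good for the set of maps $(u,x)\mapsto(b_\varphi,\tau_\varphi(x))$. The two parts of Lemma~\ref{functorial} now give (a). Part (b) follows from (a) and Fact~\ref{graphs}, since homogeneous spaces are quasi-projective.
\end{proof}

\section{The unipotent case in prime characteristic}
\label{unipotent case}

Let $K$ be countable of characteristic $p>0$, and put $Q:=\bG_a^2$. We construct an action of an infinite subfield of $\Fpbar$ on $Q$ by successive conjugations, in the manner of Anosov and Katok \cite{AK}. Call a ring homomorphism $\iota:\F_q\lra\End(Q)$ \emph{linearizable} if it is conjugate to the action by scalars under an automorphism of the algebraic group $Q$. Such an $\iota$ makes $Q(K)$ a vector space over $\F_q$.

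\begin{lemma}
\label{extension}
Let $\iota:\F_q\lra\End(Q)$ be linearizable, let $a_1,\dots,a_r,b_1,\dots,b_r\in Q(K)$ be linearly independent with respect to $\iota$, and let $\zeta\in\F_{q^2}\setminus\F_q$. Then $\iota$ extends to a linearizable $\iota':\F_{q^2}\lra\End(Q)$ with $\iota'(\zeta)a_i=b_i$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that $\iota$ is the action by scalars. Let $\Gamma$ be the group generated by the automorphisms $(x,y)\mapsto(x+P(y),y)$ and $(x,y)\mapsto(x,y+P(x))$, where $P(t)=\sum c_kt^{q^k}$ with $c_k\in K$. It commutes with $\iota(\F_q)$.

The group $\Gamma$ is transitive on $\F_q$-independent $n$-tuples of points $(x_i,y_i)$. Indeed, for all but finitely many $\lambda\in K$ the elements $x_i+\lambda y_i$ are $\F_q$-independent, so we may assume that the $x_i$ are. The Moore determinant $\det(x_i^{q^{k-1}})_{1\le i,k\le n}$ is then nonzero, so the values $P(x_i)$ can be prescribed freely. Fix $\F_q$-independent $t_1,\dots,t_n\in K$. We can move the tuple to $(x_i,t_i)_i$, and then in the same way to $(0,t_i)_i$.

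Take $v_1,\dots,v_r\in K^2$ independent over $\F_{q^2}$. The $2r$ points $v_i,\zeta v_i$ are independent over $\F_q$, so there is $g\in\Gamma$ with $g(v_i)=a_i$ and $g(\zeta v_i)=b_i$. Put $\iota'(\lambda):=g\lambda g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counterexample}.]
List in one sequence all points of $Q^2(K)$ and all non-constant rational functions on $Q^2$. Starting from the action of $\F_p$, we treat the items in turn.

Suppose that the item is a point $(a,b)$. If $a$ and $b$ are independent for the current action, extend it by Lemma~\ref{extension} so that $\iota(\zeta)a=b$. Otherwise do nothing.

Suppose that the item is a function $f$. Independence of four points for the current action is a dense open condition on $Q^4$, since it excludes finitely many proper subgroups. So we can choose independent $a_1,a_2,b_1,b_2$ such that $f$ is defined at $(a_1,a_2)$ and $(b_1,b_2)$ and takes different values there. Extend the action so that $\iota(\zeta)a_i=b_i$ for $i=1,2$.

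In the limit we obtain a subfield $k\subseteq\Fpbar$ and a ring homomorphism $\iota:k\lra\End(Q)$. Let $S:=\iota(k^\times)$ act diagonally on $Q^2=\bG_a^4$. By construction, no non-constant rational function is invariant under $S$. Also by construction, each point $(a,b)$ satisfies an equation $\iota(\lambda)a+\iota(\lambda')b=0$ with $\lambda,\lambda'\in k$ not both zero. This equation defines a proper algebraic subgroup of $Q^2$ which is stable under $S$. So the orbit of $(a,b)$ is not dense.
\end{proof}

\end{document}
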